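\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{H}
\numberwithin{equation}{section}

\title{The Holroyd--Talbot Conjecture for\\ Sufficiently Large Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

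\begin{abstract}
We prove the Holroyd--Talbot conjecture for all sufficiently large forests.
More precisely, in a large forest on $n$ vertices and for each $r\le n/4$,
every largest intersecting family of independent $r$-sets consists of the sets
through one vertex. The main tool is a coupling of two disjoint samples from
the hard-core model, with fugacity tuned to the size $r$, whose estimates do
not depend on the degrees of the forest.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and let $\cI_r(G)$ be the family of its
independent sets of size $r$. A subfamily is \emph{intersecting} if any two of
its members share a vertex. The simplest examples are the \emph{stars}
\[
 \cS_v=\{I\in\cI_r(G):v\in I\}.
\]
The graph is \emph{$r$-EKR} if some star is a largest intersecting subfamily
of $\cI_r(G)$, and \emph{strictly $r$-EKR} if every largest intersecting
subfamily is a star. The name refers to the theorem of Erd\H{o}s, Ko and
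Rado~\cite{EKR}, which says that an edgeless graph on at least $2r$ vertices is
$r$-EKR.

Write $\mu(G)$ for the smallest size of a maximal independent set in $G$.
Holroyd and Talbot~\cite{HT} conjectured in 2005 that every graph is $r$-EKR
for $1\le r\le\mu(G)/2$. This is a uniform counterpart of Chv\'atal's
conjecture on down-sets, and to our knowledge it has remained open even for
trees. We settle it for all but finitely many forests.

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ such that every forest $F$ with at least
$N_0$ vertices is $r$-EKR for all $1\le r\le\mu(F)/2$.
\end{theorem}

Most known cases of the conjecture rest on compression. Holroyd, Spencer and
Talbot~\cite{HST} treated powers of paths, and Borg and Holroyd~\cite{BH}
treated several classes of graphs with an isolated vertex. Hurlbert and
Kamat~\cite{HK} proved the conjecture for every chordal graph with an isolated
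vertex, and Woodroofe~\cite{W} extended their theorem by algebraic shifting.
An isolated vertex is always the center of a largest star, which is what these
arguments need. Trees have no such canonical center. Hurlbert and Kamat
conjectured that a leaf would always do, but counterexamples were found by
Baber~\cite{Baber}, Borg~\cite{Borg2}, and Feghali, Johnson and
Thomas~\cite{FJT}.

Other results apply to wide classes of graphs but need $r$ to be small.
Borg~\cite{Borg1} proved that $G$ is $r$-EKR when $\mu(G)\ge Cr^3$, and
Kupavskii~\cite{K} relaxed this to $\mu(G)\ge Cr\log r$. For sparse graphs on
$n$ vertices, Frankl and Hurlbert~\cite{FH} reached $r=O(n^{1/3})$ when the
average degree is bounded. They reached $r=O(n^{1/2})$ for graphs of bounded
degree and for trees with boundedly many branch vertices. Chv\'atal's conjecture
itself was proved in 2026~\cite{CLL,EFF}, but it concerns sets of all sizes at
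once.

We reach a linear range, with no hypothesis on $\mu(F)$ or on the degrees:

\begin{theorem}\label{thm:quarter}
For all sufficiently large $n$, every forest on $n$ vertices is strictly
$r$-EKR for all $1\le r\le n/4$.
\end{theorem}

The constant $1/4$ is what Theorem~\ref{thm:main} requires. It cannot be
replaced by anything larger than $(5-\sqrt5)/10\approx0.276$; see
Section~\ref{sec:conclude}.

Our method comes from the proof by Fang, Lu, Nevo, Yao and Zheng~\cite{FLNYZ}
that large forests have unimodal independence sequences. They study the
independent sets of one size by tuning the fugacity of the hard-core model until
that size is the mean. They control the tuned model, without any degree bound,
by cutting the forest into small independent pieces. We apply this idea to the
hard-core model and also to a random independent set that must avoid a given
set $B$, in which case the fugacity is tuned separately for each $B$.
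Exponential accuracy is enough here, so a law of large numbers takes the place
of their central limit theorem.

Section~\ref{sec:sketch} outlines the argument and Section~\ref{sec:setup}
fixes notation. We build the coupling in Section~\ref{sec:coupling} and pass to
sets of a fixed size in Section~\ref{sec:fixed}. Section~\ref{sec:expansion}
counts the sets that avoid some member of a given family, and
Section~\ref{sec:stability} shows that large intersecting families are close to
stars. Both theorems are proved in Section~\ref{sec:proof}, and
Section~\ref{sec:conclude} lists open questions.

\paragraph{Other borrowed ideas.}
The spectral inequality \eqref{eq:spectral} and its proof come from the work on
Chv\'atal's conjecture by Chang, Liu and Liu~\cite{CLL} and by Ellis, Filmus
and Friedgut~\cite{EFF}. These two preprints are cited from memory, so we give
the argument in full. The plan of first locating an approximate center and then
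excluding exceptional sets follows~\cite{DF,EKL}. Our coupling is a weighted
relative of Berge's pairing of a down-set into disjoint sets~\cite{Berge}.

\section{Proof sketch}\label{sec:sketch}

Let $\cF$ be a largest intersecting subfamily of $\cI_r(F)$. We describe the
main case, in which $r$ is linear in $n$.

\paragraph{Finding a center.}
The sets in $\cI_r(F)$ behave like hard-core samples at a fugacity bounded away
from $1$. As a result, the uniform measure on $\cI_r(F)$ is nearly dominated by
a measure that has almost the same marginals and decreases under inclusion. A
spectral inequality for such measures gives a vertex $x$ that lies in almost
all members of $\cF$.

Let $\cB$ consist of the members that miss $x$. Any member of $\cS_x$ that is
disjoint from a member of $\cB$ is missing from $\cF$. It remains to show that a
nonempty $\cB$ excludes more than $|\cB|$ sets in this way.

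\paragraph{Dense exceptional families.}
Suppose that a uniformly random vertex set contains a member of $\cB$ with
probability $2^{-s}$. Then $\cB$ has density $O(p^s)$ in $\cI_r(F)$, for a fixed
$p<1/2$. On the other hand, it excludes a proportion at least $2^{-s}-e^{-cn}$
of the star. This suffices unless $\cB$ is exponentially sparse.

\paragraph{Sparse exceptional families.}
For each fugacity we construct a random map $B\mapsto J$ with
$J\cap B=\varnothing$ that contracts relative entropy. After cutting the forest
into bounded pieces, $|J|$ is concentrated given $B$, and we tune the fugacity
so that $|J|\approx r$. Contraction then shows that $J$ takes exponentially more
values than $B$ does.

\section{The hard-core model and decreasing measures}\label{sec:setup}

Throughout, $F$ is a forest with vertex set $V$ and $|V|=n$. The phrase
``for large $n$'' refers to a threshold that may depend on the stated
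parameters but never on $F$. Let $\cI(F)$ be the family of all independent
sets, let $i_k=i_k(F)=|\cI_k(F)|$, and let $\nu_k$ be the uniform measure on
$\cI_k(F)$. Write $N[J]$ for the closed neighborhood of $J$. The vertices
outside $N[J]$ are \emph{addable} to $J$, and $e(J)$ is their number.

Let $\bar e_k$ be the mean of $e(J)$ under $\nu_k$. Whenever $i_k>0$,
\begin{equation}\label{eq:extension}
 \bar e_k=\frac{(k+1)i_{k+1}}{i_k}\ge n-3k.
\end{equation}
The identity is double counting. The inequality holds because the degree sum
of a uniform independent $k$-set of a forest has mean at most $2k$
\cite[Lemma~8.1]{FLNYZ}.

The hard-core model at fugacity $\lambda$ is the measure
$P_\lambda(I)=\lambda^{|I|}/Z_F(\lambda)$ on $\cI(F)$. Root each component, and
let $R_v$ be the odds that $v$ is occupied in the model on its descendant
subtree. Then
\begin{equation}\label{eq:recursion}
 R_v=\lambda\prod_{u\text{ child of }v}(1+R_u)^{-1}\le\lambda .
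\end{equation}

For every integer $b\ge1$, one can delete at most $n/b$ vertices of $F$ so that
all remaining components have at most $b$ vertices. To see this, repeatedly
delete a deepest vertex whose current subtree has more than $b$ vertices. For
any vertex set $C$ and $\lambda\le1$,
\begin{equation}\label{eq:cut}
 Z_F(\lambda)\le2^{|C|}Z_{F-C}(\lambda).
\end{equation}
For $\gamma\le1/2$, at most $e^{h(\gamma)n}$ subsets of $V$ have size at most
$\gamma n$, where $h$ is the binary entropy function.

Let $\pi_p$ be the law of a random subset that contains each element
independently with probability $p$. A probability measure $w$ on $2^V$ is
\emph{$\rho$-decreasing} if $w(X\cup\{v\})\le\rho\,w(X)$ whenever $v\notin X$.
Summation shows that this property passes to the marginal on any subset of $V$.
Our main example, with $r$ fixed, is the \emph{truncated model}
\[
 \tau_\rho(I)\propto\rho^{|I|}\qquad(I\in\cI(F),\ |I|\le r).
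\]

\begin{lemma}\label{lem:decreasing}
Let $w$ be $\rho$-decreasing, with $0<\rho\le1$.
\begin{enumerate}
\item[(a)] Every down-set $\cD$ satisfies $w(\cD)\ge\pi_{1/2}(\cD)$.
\item[(b)] If $\cU$ is an up-set with $\pi_{1/2}(\cU)=2^{-s}$, then
$w(\cU)\le(\rho/(1+\rho))^s$.
\item[(c)] If $X\sim w$ and $W\sim\pi_\delta$ are independent, then the law of
$X\cup W$ is $\frac{\rho+\delta}{1-\delta}$-decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Reveal the elements one at a time. Each is present with conditional probability
at most $p=\rho/(1+\rho)\le1/2$, so $\pi_p$ stochastically dominates $w$. This
gives (a). Up-sets satisfy $\pi_{q^t}(\cU)\le\pi_q(\cU)^t$ for $t\ge1$
\cite[Theorem~2.38]{Grimmett}. Taking $q=1/2$ and $t=\log_2(1/p)$ gives (b).

For (c), add the elements of $W$ one coordinate at a time. The step at $v$
replaces the weights $w(X)$ and $w(X\cup\{v\})$ by $(1-\delta)w(X)$ and
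$w(X\cup\{v\})+\delta w(X)$. This gives the stated ratio at $v$ and preserves
the bounds at the other coordinates.
\end{proof}

We write $\Ent$ for entropy and $D(\cdot\|\cdot)$ for relative entropy. A Markov
kernel $K$ is a \emph{$\kappa$-contraction for $P$} if
$D(\alpha K\|P)\le\kappa D(\alpha\|P)$ for every law $\alpha$. Such a kernel
preserves $P$. Conversely, every kernel that preserves $P$ is a
$1$-contraction.

We use the standard fact~\cite{AG} that a product of $\kappa$-contractions for
measures $P_j$ is a $\kappa$-contraction for $\prod_jP_j$. Indeed, let $X$ be
the input and $Y$ the output. Given $X_{<j}$, the variables $Y_j$ and $Y_{<j}$
are independent, so convexity gives
\[
 \E D(Y_j\mid Y_{<j}\,\|\,P_j)\le\E D(Y_j\mid X_{<j}\,\|\,P_j)
 \le\kappa\,\E D(X_j\mid X_{<j}\,\|\,P_j),
\]
and the chain rule sums these inequalities.

\section{A coupling of disjoint independent sets}\label{sec:coupling}

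Fix the constants $\lambda_0=0.99$ and $\kappa=1-10^{-4}$.

\begin{proposition}\label{prop:kernel}
For every forest $F$ and every $\lambda\in[0,\lambda_0]$ there is a Markov
kernel $K_\lambda$ on $\cI(F)$ with the following properties, where $J$ is the
output on input $B$.
\begin{enumerate}
\item[(a)] We have $J\cap B=\varnothing$, and $J=\varnothing$ if $\lambda=0$.
\item[(b)] The kernel acts independently on the components. On each component
it is continuous in $\lambda$ and is determined, up to relabeling, by the
isomorphism type.
\item[(c)] For $\lambda>0$, it is a $\kappa$-contraction for $P_\lambda$.
\item[(d)] For every $B$, we have
$\E|J|\ge0.99\,\lambda\bigl(\frac37n-\frac23|B|\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct one kernel for (d) and another for (c), and then mix them.

\paragraph{A kernel with large output.}
To \emph{flip} a vertex, remove it if it is in the current set, and add it with
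probability $\lambda$ if it is addable. A flip satisfies detailed balance for
$P_\lambda$. By induction on $n$, we define a kernel, the \emph{sweep} of $F$,
that preserves $P_\lambda$, has output disjoint from its input, and satisfies
\begin{equation}\label{eq:sweep}
 \E|J|\ge\lambda\Bigl(\frac37n-\frac23|B|\Bigr).
\end{equation}
The empty forest is trivial. If $F$ has an isolated vertex, flip it and sweep
the rest. This vertex contributes $\lambda$ to $\E|J|$ if it is outside $B$, and
$0$ otherwise, so \eqref{eq:sweep} is preserved.

Otherwise root a component, and let $u$ be the parent of a deepest leaf. Its
children form a set $\Lambda$ of $d\ge1$ leaves. Let $z$ be the parent of $u$,
if there is one, and put $H=F-u-\Lambda$. If $u$ is the root, read $H-z$ as $H$
and regard $z\in B$ as false. Consider three operations on the current set:
\begin{enumerate}
\item[(L)] flip every vertex of $\Lambda$;
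\item[(U)] flip $u$;
\item[(S)] sweep $H-z$ if $u$ is currently occupied, and sweep $H$ otherwise.
\end{enumerate}
Given the configuration on $\Lambda\cup\{u\}$, the rest of a hard-core sample
is hard-core on $H-z$ or on $H$, as in (S). So all three operations preserve
$P_\lambda$. If $d=1$, perform them in one of the orders LUS, ULS, LSU, chosen
uniformly. If $d\ge2$, choose uniformly between LUS and ULS. Each vertex is
affected by only one operation, so $J\cap B=\varnothing$.

Define the \emph{score} to be
\[
 |J\cap(\Lambda\cup\{u\})|
 -\tfrac37\lambda\cdot\ind\{u\text{ is occupied during (S)}\}.
\]
The input of (S) is $B\cap V(H)$. By induction, \eqref{eq:sweep} therefore
holds if the expected score is at least $\lambda(\frac37(d+1)-\frac23j)$, where
$j=|B\cap(\Lambda\cup\{u\})|$. Note that adding $u$ before (S) contributes
$1-\frac37\lambda\ge\frac47$ to the score. The following table gives lower
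bounds for the expected score in each order, and the required average, all in
units of $\lambda$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|ccc|c}
 &\text{case}&\text{LUS}&\text{ULS}&\text{LSU}&\text{required}\\\hline
 d=1&j=0&1&\frac47&1&\frac67\\
 &u\in B&0&1&-\frac37&\frac4{21}\\
 &\Lambda\subseteq B,\ z\in B&0&0&1&\frac4{21}\\
 &\Lambda\subseteq B,\ z\notin B&\frac47&0&0&\frac4{21}\\\hline
 d\ge2&j=0&d&\frac47&&\frac37(d+1)\\
 &u\in B&0&d&&\frac37(d+1)-\frac23\\
 &|B\cap\Lambda|=j\ge1&d-j&d-j&&\frac37(d+1)-\frac23j
\end{array}
\]
For the entries $\frac47$ under ULS, either $z\notin B$ and $u$ is added with
probability $\lambda$, or $z\in B$ and every leaf is added with probability
$\lambda$. For the entry $1$ in the third row, (L) and (S) vacate both neighbors
of $u$ before it is flipped. The other entries are immediate. In every row the
average is at least the required value. In the last row this amounts to
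$\frac47d-\frac13j\ge\frac37$, which holds since $j\le d$ and $d\ge2$.

\paragraph{A kernel that contracts entropy.}
Root the forest, and put $q_v=R_v/(1+R_v)$. For $\xi\in\{0,1\}^V$, build an
independent set $\Phi(\xi)$ from the roots downward, including $v$ exactly when
$\xi_v=1$ and its parent is not included. If the $\xi_v$ are independent
Bernoulli variables with means $q_v$, then $\Phi(\xi)\sim P_\lambda$.

Given $B$, sample $\xi$ conditionally on $\Phi(\xi)=B$. Explicitly, $\xi_v=1$
on $B$, the children of vertices in $B$ receive independent Bernoulli values
with means $q_v$, and all other coordinates are $0$. Independently for each $v$,
set $\xi'_v=1-\xi_v$ with probability $R_v$, and $\xi'_v=0$ otherwise. Output
$\Phi(\xi')$, which is disjoint from $B$.

The map $\xi_v\mapsto\xi'_v$ preserves the Bernoulli law, because
$(1-q_v)R_v=q_v$. It ignores its input with probability $1-R_v\ge1-\lambda$, so
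joint convexity of relative entropy makes it a $\lambda$-contraction. Hence so
is $\xi\mapsto\xi'$. Passing from $B$ to $\xi$ preserves relative entropy, and
applying $\Phi$ cannot increase it. The whole kernel is thus a
$\lambda$-contraction for $P_\lambda$.

\paragraph{Mixing the kernels.}
Fix all choices of roots and leaves once for each isomorphism type of tree.
Independently on each component of $F$, use the sweep with probability $0.99$
and the second kernel otherwise. Properties (a) and (b) are clear, and (d)
follows from \eqref{eq:sweep}. By convexity, the kernel on each component has
contraction factor at most $0.99+0.01\lambda\le\kappa$. Taking the product
gives (c).
\end{proof}

If $B\sim P_{\lambda_0}$, then $J$ has the same law. Averaging (d) over $B$
therefore shows that every forest satisfies
\begin{equation}\label{eq:mean}
 \E_{P_{\lambda_0}}|I|\ge0.254\,n .
\end{equation}

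\section{From fixed fugacity to fixed size}\label{sec:fixed}

The next lemma is a coarse form of the local limit estimate in~\cite{FLNYZ}.
Since $\nu_k$ is $P_\lambda$ conditioned on $|I|=k$, it lets us transfer
exponential bounds from $P_\lambda$ to $\nu_k$.

\begin{lemma}\label{lem:tilt}
Let $\eta>0$. For large $n$ and every $1\le k\le n/4$, there is
$\lambda\in[k/n,\lambda_0]$ such that $P_\lambda(|I|=k)\ge e^{-\eta n}$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<10^{-3}$ and $b=\lceil1/\gamma\rceil$. Delete at most $\gamma n$
vertices to obtain a forest $F'$ whose components have at most $b$ vertices. By
\eqref{eq:mean} and continuity, there is $\lambda\le\lambda_0$ at which the mean
size on $F'$ is $k+\gamma n$. No vertex is occupied with probability more than
$\lambda$, so $\lambda\ge k/n$.

The components are independent, so the variance of the size is at most $bn$.
By Chebyshev's inequality, the size lies in $[k,k+2\gamma n]$ with probability
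at least $1/2$ for large $n$. A set of such a size is an independent $k$-set
together with at most $2\gamma n$ further vertices. Using \eqref{eq:cut},
\[
 Z_F(\lambda)\le2^{\gamma n}Z_{F'}(\lambda)
 \le2^{\gamma n+1}e^{h(2\gamma)n}\lambda^ki_k(F).
\]
Taking $\gamma$ small proves the lemma.
\end{proof}

\begin{proposition}\label{prop:fixed}
Let $\rho_0=0.996$. For large $n$,
\begin{equation}\label{eq:ratio}
 i_k\le\rho_0^2\,i_{k+1}\qquad(0\le k\le n/4).
\end{equation}
Moreover, for all $\eps,\eta>0$ there is $c>0$ such that, for large $n$ and
$\eps n\le k\le n/4$,
\begin{align}
 \nu_k\bigl(|e(I)-\bar e_k|>\eta n\bigr)&\le e^{-cn},\label{eq:concentration}\\
 \nu_k(v\in I)&\le e^{-cn}\quad\text{for every $v$ of degree at least $\eta n$.}
 \label{eq:degree}
\end{align}
\end{proposition}

\begin{proof}
We begin with \eqref{eq:concentration}. Let $V_1,V_2$ be a bipartition of $F$
and let $\lambda\le1$. Under $P_\lambda$, condition on $I\cap V_2$, and suppose
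that $M$ vertices of $V_1$ have no occupied neighbor. Then $X=|I\cap V_1|$ is
binomial with parameters $M$ and $\lambda/(1+\lambda)$, and exactly $M-X$
vertices of $V_1$ are addable. Hoeffding's inequality gives
$|X-\lambda(M-X)|\le\gamma n$ except with probability $2e^{-\gamma^2n/2}$.
Adding the same estimate for $V_2$,
\[
 P_\lambda\bigl(\bigl||I|-\lambda e(I)\bigr|>2\gamma n\bigr)
 \le4e^{-\gamma^2n/2}.
\]
Take $\gamma=\eps\eta/5$, and choose $\lambda\in[\eps,\lambda_0]$ from
Lemma~\ref{lem:tilt} with exponent $\gamma^2/4$. Under $\nu_k$ we get
$|e(I)-k/\lambda|\le2\eta n/5$ except with probability $4e^{-\gamma^2n/4}$.
Since $0\le e(I)\le n$, this implies \eqref{eq:concentration}.

It also implies $\bar e_k\ge k/\lambda_0-\eta n$. With $\eps=1/8$ and
$\eta=10^{-4}$, we obtain $\bar e_k\ge1.009k\ge(k+1)/\rho_0^2$ for
$n/8\le k\le n/4$. For $k<n/8$, \eqref{eq:extension} gives
$\bar e_k\ge2(k+1)$. This proves \eqref{eq:ratio}.

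For \eqref{eq:degree}, root the component of $v$ at $v$. Fewer than $\eta n/2$
vertices of $F$ have degree above $4/\eta$, so at least $\eta n/2$ children $u$
of $v$ have degree at most $4/\eta$. For $\lambda\in[\eps,1]$, the recursion
\eqref{eq:recursion} gives $R_u\ge\eps2^{-4/\eta}$ for these children, and then
\[
 P_\lambda(v\in I)\le R_v\le(1+\eps2^{-4/\eta})^{-\eta n/2}.
\]
Apply Lemma~\ref{lem:tilt} with a sufficiently small exponent.
\end{proof}

For large $n$ and $r\le n/4$, \eqref{eq:ratio} shows that the truncated model
stays near its top level:
\begin{equation}\label{eq:levels}
 \tau_{\rho_0}(|I|=r-j)\le\rho_0^{\,j}\,\tau_{\rho_0}(|I|=r),
 \qquad \tau_{\rho_0}(|I|=r)\ge1-\rho_0=\frac1{250}.
\end{equation}

\section{Counting sets that avoid a family}\label{sec:expansion}

We prove two estimates. The first compares a star with the uniform measure on
subsets, and will handle families that are not too sparse.

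\begin{proposition}\label{prop:dense}
For every $\eps>0$ there is $c>0$ such that the following holds for large $n$.
Let $\eps n\le r\le n/4$, let $x$ satisfy $\nu_r(\cS_x)\ge\eps/2$, and put
$H=F-N[x]$. Then every down-set $\cD^*\subseteq2^{V(H)}$ satisfies
\[
 |\cD^*\cap\cI_{r-1}(H)|\ge\bigl(\pi_{1/2}(\cD^*)-e^{-cn}\bigr)|\cS_x|.
\]
\end{proposition}

\begin{proof}
Let $J$ be uniform in $\cI_{r-1}(H)$, so that $J\cup\{x\}$ is uniform in
$\cS_x$. The vertices addable to $J$ in $H$ are those addable to $J\cup\{x\}$ in
$F$. By \eqref{eq:ratio} and \eqref{eq:concentration}, there are at least
$r/\rho_0$ of them, except with exponentially small probability.

Form $X\supseteq J$ by including each other vertex of $H$ independently with
probability $\delta=10^{-3}$. The probability of a pair $(J,X)$ is proportional
to $(\delta/(1-\delta))^{|X|}$. Call the pair \emph{good} if $X$ contains at
least $m=\delta r/0.998$ vertices addable to $J$, and \emph{bad} otherwise. By
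the Chernoff bound, $\Prob(\text{bad})\le e^{-c'n}$ for some $c'=c'(\eps)>0$.

Fix $v\in A\subseteq V(H)$, and let $M$ be the number of independent
$(r-1)$-subsets of $A\setminus\{v\}$. At most $M$ good pairs $(J,A)$ have
$v\notin J$. If $(J,A)$ is good and $v\in J$, we can exchange $v$ for an addable
vertex of $A$ in at least $m$ ways. Each of the $M$ possible results arises at
most $r$ times. Hence at most $(1+r/m)M$ pairs $(J,A)$ are good, and
\[
 \Prob(X=A,\text{ good})
 \le\frac\delta{1-\delta}\Bigl(1+\frac rm\Bigr)\Prob(X=A\setminus\{v\})
 =\Prob(X=A\setminus\{v\}).
\]

Now reveal $X$ one vertex at a time. Summing the last inequality over the sets
$A$ consistent with the past shows that the next vertex lies in $X$ with
conditional probability at most $1/2+\Prob(\text{bad}\mid\text{past})$. So $X$
can be coupled with $Y\sim\pi_{1/2}$ in such a way that $X\subseteq Y$ fails
with probability at most $ne^{-c'n}$. Since $J\subseteq X$ and $\cD^*$ is a
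down-set, the proposition follows.
\end{proof}

The second estimate loses a small exponential factor but applies to every
family. This is where the fugacity is tuned to the individual set $B$.

\begin{proposition}\label{prop:sparse}
For every $\eta>0$ there is $\gamma>0$ such that the following holds for large
$n$. Let $1\le r\le n/4$, let $\cB\subseteq\cI_r(F)$ be nonempty, and let
$Q\subseteq V$ satisfy $|Q|\le\gamma n$. Let $\cD$ consist of the sets in
$\cI_{r-1}(F-Q)$ that are disjoint from some member of $\cB$. Then
\[
 |\cD|\ge e^{-\eta n}\,i_r^{\,1-\kappa}\,|\cB|^{\kappa}.
\]
\end{proposition}

\begin{proof}
Let $0<\gamma<10^{-3}$ and $b=\lceil1/\gamma\rceil$. Choose $C\supseteq Q$ with
$|C|\le2\gamma n$ so that the components of $F'=F-C$ have at most $b$ vertices.
We use the kernels of Proposition~\ref{prop:kernel} on $F'$.

\paragraph{Choosing the fugacity.}
For $B\in\cB$, let $m(\lambda,B)$ be the expected output size of $K_\lambda$ on
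input $B\setminus C$. Then $m(0,B)=0$, while
\[
 m(\lambda_0,B)\ge0.99^2\Bigl(\frac37\cdot0.998-\frac16\Bigr)n
 \ge0.255\,n\ge r+\gamma n .
\]
There are finitely many trees on at most $b$ vertices. By
Proposition~\ref{prop:kernel}(b), the functions $m(\cdot,B)/n$ therefore have a
common modulus of continuity that depends only on $b$. So there is a finite grid
$\Gamma\subset(0,\lambda_0]$, depending only on $\gamma$, such that each
$B\in\cB$ has some $\lambda\in\Gamma$ with
\begin{equation}\label{eq:tuned}
 r+\gamma n\le m(\lambda,B)\le r+2\gamma n .
\end{equation}
Pass to a subfamily $\cB'$ on which both $\lambda$ and $B\cap C$ are constant,
with $|\cB'|\ge2^{-2\gamma n}|\cB|/|\Gamma|$. Let $B$ be uniform in $\cB'$, and
let $J$ be the output of $K_\lambda$ on $B'=B\setminus C$. Then $J$ avoids both
$B$ and $Q$, and $\Ent(B')=\log|\cB'|$.

\paragraph{The entropy gain.}
Any random independent set $Y$ of $F'$ satisfies
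\[
 D(Y\|P_\lambda)=\log Z_{F'}(\lambda)+\E|Y|\log(1/\lambda)-\Ent(Y).
\]
Put $\Theta=\log Z_{F'}(\lambda)+r\log(1/\lambda)$. Since
$\E|J|\ge r\ge|B'|$ and $\lambda<1$, contraction gives
\[
 \Theta-\Ent(J)\le D(J\|P_\lambda)\le\kappa D(B'\|P_\lambda)
 \le\kappa\bigl(\Theta-\log|\cB'|\bigr).
\]
By \eqref{eq:cut} and $Z_F(\lambda)\ge\lambda^ri_r$, we have
$\Theta\ge\log i_r-2\gamma n\log2$. Consequently
\begin{equation}\label{eq:gain}
 \Ent(J)\ge(1-\kappa)\log i_r+\kappa\log|\cB|-2\gamma n\log2-\log|\Gamma|.
\end{equation}

\paragraph{Correcting the size.}
Given $B$, the kernel acts independently on components of size at most $b$, so
$|J|$ has conditional variance at most $bn$. By \eqref{eq:tuned}, the event
$r\le|J|\le r+3\gamma n$ has probability $1-O_\gamma(1/n)$. On this event, $J$
is a member of $\cD$ together with at most $4\gamma n$ further vertices. Off it,
$J$ takes at most $2^n$ values. Thus
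\[
 \Ent(J)\le\log|\cD|+h(4\gamma)n+O_\gamma(1).
\]
Compare this with \eqref{eq:gain} and take $\gamma$ small.
\end{proof}

\section{Locating the center}\label{sec:stability}

Every intersecting family of nonempty subsets of $V$ extends to a maximal
intersecting family $\cG\subseteq2^V$. Such a family is an up-set and contains
exactly one set from each complementary pair. We measure its distance from the
family of all sets through $x$ by
\[
 \sigma_x(\cG)=\pi_{1/2}\{Y:Y\setminus\{x\}\in\cG\}.
\]

\begin{lemma}\label{lem:stability}
There is an absolute constant $C_0$ with the following property. Let $w$ be
$\rho$-decreasing with $\rho<1$, and suppose that $m=\max_vw(v\in X)$ is
positive. If a maximal intersecting family $\cG$ satisfies
$w(\cG)\ge(1-\eta)m$, then $\sigma_x(\cG)\le C_0\eta/(1-\rho)$ for some $x$.
\end{lemma}

\begin{proof}
Put $\chi_S(Y)=(-1)^{|S\cap Y|}$, and expand
$g=2\cdot\ind_{\cG}-1=\sum_S\hat g(S)\chi_S$. Then $\sum_S\hat g(S)^2=1$. Since
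$g$ changes sign under complementation, $\hat g(S)=0$ when $|S|$ is even.

\paragraph{The spectral inequality.}
We claim that every down-set $\cH$ satisfies
\begin{equation}\label{eq:spectral}
 2|\cG\cap\cH|\le\sum_{X,X'\in\cH}\hat g(X\triangle X')^2 .
\end{equation}
The matrix $M(X,X')=\hat g(X\triangle X')$, indexed by $2^V$, has eigenvectors
$\chi_Y$ with eigenvalues $g(Y)$. For $A\in\cG\cap\cH$, the function
$u_A(X)=\ind\{X\subseteq A\}$ is a linear combination of characters $\chi_Y$
with $Y\cap A=\varnothing$. None of these sets $Y$ lies in $\cG$, so
$Mu_A=-u_A$. Likewise $\chi_Vu_A$ involves only characters with $Y\supseteq A$,
so it has eigenvalue $1$.

All these vectors are supported on $\cH$, and the $u_A$ are linearly
independent. Hence the principal submatrix of $M$ on $\cH$ has at least
$2|\cG\cap\cH|$ eigenvalues of absolute value $1$. The right side of
\eqref{eq:spectral} is its squared Frobenius norm, which proves the claim.

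Apply \eqref{eq:spectral} to the down-sets $\{X:w(X)>t\}$ and integrate over
$t>0$. This gives
\begin{equation}\label{eq:weighted}
 w(\cG)\le\sum_S\hat g(S)^2\beta(S),\qquad
 \beta(S)=\frac12\sum_X\min\{w(X),w(X\triangle S)\}.
\end{equation}

\paragraph{The gain from larger sets.}
Clearly $\beta(\{v\})\le m$. If $|S|\ge3$, choose $T\subseteq S$ with $|T|=3$
and put $a_j=w(|X\cap T|=j)$. Exactly one of $X$ and $X\triangle S$ has at least
two elements in $T$, so $\beta(S)\le a_2+a_3$. The marginal on $T$ is
$\rho$-decreasing, so $a_2\le\rho a_1$ and $a_3\le a_1/3$. In particular
$\beta(S)\le4a_1/3$, and
\[
 3m\ge a_1+2a_2+3a_3=3(a_2+a_3)+(a_1-a_2)
 \ge\Bigl(3+\frac34(1-\rho)\Bigr)\beta(S).
\]
Thus $\beta(S)\le(1-(1-\rho)/5)m$, and \eqref{eq:weighted} yields
\[
 \sum_{|S|\ne1}\hat g(S)^2\le\frac{5\eta}{1-\rho}.
\]

The theorem of Friedgut, Kalai and Naor~\cite{FKN} states that a $\pm1$-valued
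function with Fourier weight at most $\zeta$ outside level one differs from some
$\pm\chi_{\{x\}}$ on a fraction $O(\zeta)$ of its inputs. Since $g$ is
increasing, it is at least as close to $2\cdot\ind\{x\in Y\}-1$ as to the
negative of that function. This gives the bound on $\sigma_x(\cG)$.
\end{proof}

The measure $\nu_r$ is not decreasing, so we compare it with one that is.

\begin{proposition}\label{prop:center}
Let $\eps,\eta>0$. For large $n$ and $\eps n\le r\le n/4$, every maximal
intersecting family $\cG$ with $\nu_r(\cG)\ge\max_v\nu_r(\cS_v)$ has
$\sigma_x(\cG)\le\eta$ for some $x$.
\end{proposition}

\begin{proof}
Fix $0<\delta\le10^{-3}$ and let $I'\sim\tau_{\rho_0}$. Independently, give the
vertices independent uniform labels in $[0,1]$, and let $W$ be the set of
vertices with label at most $\delta$. By Lemma~\ref{lem:decreasing}(c), the law
$w$ of $I'\cup W$ is $0.998$-decreasing. Starting from $I'$, repeatedly add the
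addable vertex with the least label, until the size is $r$ or no vertex is
addable. Call the result $I''$.

We claim that the law of $I''$ is within $o(1)$ of $\nu_r$ in total variation,
and that $I''\subseteq I'\cup W$ with probability $1-o(1)$. By
\eqref{eq:levels}, it suffices to prove this conditionally on $|I'|=r-j$ for
each fixed $j$. Then $I'\sim\nu_{r-j}$.

The set of addable vertices only shrinks. Given the steps so far, the labels of
the addable vertices are therefore independent and uniform above the last label
used. In particular, each step adds a uniformly random addable vertex. By
\eqref{eq:extension},
\[
 \nu_{k+1}(I)=\sum_{v\in I}\frac{\nu_k(I\setminus\{v\})}{\bar e_k}.
\]
So one step takes $\nu_k$ to a law whose distance from $\nu_{k+1}$ is at most
$\E_{\nu_k}|1-e(I)/\bar e_k|$. For $r-j\le k<r$, this is $o(1)$ by
\eqref{eq:concentration} and $\bar e_k\ge n/4$. With probability $1-o(1)$, each
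of the $j$ steps has at least $n/8$ choices, and all labels used are below
$\delta$. This proves the claim.

Put $m^*=\max_v\nu_r(\cS_v)$, so that $m^*\ge r/n\ge\eps$. Since $\cG$ is an
up-set and $I'\subseteq I''$, the claim gives
\[
 w(\cG)\ge m^*-o(1),\qquad \max_vw(v\in X)\le m^*+\delta+o(1).
\]
Lemma~\ref{lem:stability} now gives $\sigma_x(\cG)\le500C_0\delta/\eps+o(1)$ for
some $x$. Take $\delta$ small.
\end{proof}

\section{Excluding the exceptional sets}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
The case $r=1$ is trivial, so let $r\ge2$. Let $\cF\subseteq\cI_r(F)$ be a
largest intersecting family, and suppose that it is not contained in a star.
Extend it to a maximal intersecting family $\cG\subseteq2^V$. Choose $x$ to
minimize $\sigma_x(\cG)$, and put $H=F-N[x]$.

The family $\cB=\cF\setminus\cS_x$ is nonempty. Let $\cU\subseteq2^V$ be the
up-set that it generates, and define $s$ by
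\[
 2^{-s}=\pi_{1/2}(\cU)\le\sigma_x(\cG).
\]
Let $\cD^*$ be the down-set of subsets of $V(H)$ that are disjoint from some
member of $\cB$, and put $\cD=\cD^*\cap\cI_{r-1}(H)$. If $V\setminus Y\in\cU$,
then $Y\cap V(H)\in\cD^*$. Hence $\pi_{1/2}(\cD^*)\ge2^{-s}$.

For $J\in\cD$, the set $J\cup\{x\}$ belongs to $\cS_x$ but not to $\cF$.
Therefore
\[
 |\cS_x|\le|\cF|\le|\cS_x|-|\cD|+|\cB|.
\]
We reach a contradiction by proving $|\cD|>|\cB|$. Put $\theta=r/n$, and let
$\eps_0<10^{-3}$ be a sufficiently small positive absolute constant.

\paragraph{Small sizes.}
Suppose that $\theta\le\eps_0$. By \eqref{eq:extension}, $i_k\le2\theta i_{k+1}$
for all $k<r$. A forest has a vertex $v$ of degree at most $1$, so
\[
 |\cF|\ge|\cS_v|\ge i_{r-1}-2i_{r-2}\ge(1-4\theta)i_{r-1}.
\]
Let $Z$ be the normalizing constant of $\tau_{1/2}$. Then
$\tau_{1/2}(\cG)\ge2^{-r}|\cF|/Z$, while every vertex is occupied with
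probability at most
\[
 \frac1Z\sum_{k=1}^r2^{-k}i_{k-1}\le\frac{2^{-r}i_{r-1}}{(1-4\theta)Z}.
\]
Lemma~\ref{lem:stability} thus applies with $\eta=8\theta$ and gives
$2^{-s}\le16C_0\theta$. We choose $\eps_0$ so that this forces $s\ge2$.

The measure $\tau_{4\theta}$ gives mass at least $1/2$ to $\cI_r(F)$. By
Lemma~\ref{lem:decreasing}(b) and $i_r\le i_{r-1}/\theta$,
\begin{equation}\label{eq:smallB}
 |\cB|\le2(4\theta)^si_r\le8(4\theta)^{s-1}i_{r-1}.
\end{equation}
It follows that $i_{r-1}(H)=|\cS_x|\ge|\cF|-|\cB|\ge0.9\,i_{r-1}$. Let
$n'=|V(H)|$. Then
\[
 n'i_{r-2}\ge(r-1)i_{r-1}(H)\ge0.9(r-1)i_{r-1}\ge0.9(n-3r)i_{r-2},
\]
so $n'\ge n/2$.

Let $\cH$ be the down-set of independent sets $J$ of $H$ with $|J|\le r-1$ and
$|N_H[J]|\le n'/2$. By \eqref{eq:extension} applied to $H$, the mean of
$|N_H[J]|$ over $\cI_{r-1}(H)$ is at most $3r$. Markov's inequality gives
$|\cH|\ge(1-12\theta)i_{r-1}(H)\ge i_{r-1}/2$. The uniform measure on $\cH$ is
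$1$-decreasing, so Lemma~\ref{lem:decreasing}(a) yields
\[
 |\cH\cap\cD^*|\ge2^{-s-1}i_{r-1}.
\]

Suppose that $J\in\cH\cap\cD^*$ has size $r-1-j$ and avoids $B\in\cB$. The
forest $H-N_H[J]$ has at least $n/4$ vertices. It therefore has an independent
set of size at least $n/8-r\ge2r$ that avoids $B$. So $J$ lies in at least
$\binom{2r}j\ge2^j\binom rj$ members of $\cD$. Each member of $\cD$ contains at
most $\binom rj$ sets of size $r-1-j$, so there are at most $2^{-j}|\cD|$ such
sets $J$. Summing over $j$ gives $|\cD|\ge2^{-s-2}i_{r-1}$. Since $s\ge2$ and
$\theta<10^{-3}$, this exceeds the bound in \eqref{eq:smallB}.

\paragraph{Linear sizes.}
Suppose that $\eps_0\le\theta\le1/4$. By Proposition~\ref{prop:center}, $s$
exceeds any given constant once $n$ is large. Put $p=\rho_0/(1+\rho_0)<1/2$.
Lemma~\ref{lem:decreasing}(b) and \eqref{eq:levels} give
\begin{equation}\label{eq:largeB}
 |\cB|\le250\,\tau_{\rho_0}(\cU)\,i_r\le250\,p^si_r .
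\end{equation}
Some star has density at least $\theta$, so $|\cF|\ge\eps_0i_r$. Hence
$\nu_r(\cS_x)\ge\eps_0/2$ for large $n$. Let $c$ be the constant of
Proposition~\ref{prop:dense} for $\eps=\eps_0$.

If $2^{-s}\ge2e^{-cn}$, that proposition gives $|\cD|\ge\eps_02^{-s-2}i_r$.
This exceeds the bound in \eqref{eq:largeB}, because $p<1/2$ and $s$ is large.

Otherwise \eqref{eq:largeB} gives $|\cB|\le500e^{-cn}i_r$. Take $\gamma$ from
Proposition~\ref{prop:sparse} with $\eta=(1-\kappa)c/2$. Since
$\nu_r(\cS_x)\ge\eps_0/2$, \eqref{eq:degree} shows that $|N[x]|\le\gamma n$ for
large $n$. We may therefore take $Q=N[x]$, and obtain
\[
 \frac{|\cD|}{|\cB|}\ge e^{-\eta n}\Bigl(\frac{i_r}{|\cB|}\Bigr)^{1-\kappa}
 \ge\frac{e^{\eta n}}{500}>1 .
\]

So $\cF$ is contained in a star, and it equals that star because it is largest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ has no isolated vertex, both classes of a bipartition are maximal
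independent sets. Then $\mu(F)\le n/2$, so $r\le n/4$ and
Theorem~\ref{thm:quarter} applies. For the remaining case we use the theorem of
Hurlbert and Kamat~\cite{HK}: a chordal graph $G$ with an isolated vertex is
$r$-EKR for all $r\le\mu(G)/2$. Forests are chordal.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We have not computed $N_0$. Our proof leaves the conjecture open for finitely
many forests, as well as for general graphs. It also raises two questions.

\paragraph{The optimal constant.}
Let $c_*$ be the supremum of those $t$ for which all large forests are $r$-EKR
whenever $r\le tn$. We claim that
\[
 \frac14\le c_*\le\frac{5-\sqrt5}{10}.
\]
The lower bound is Theorem~\ref{thm:quarter}. For the upper bound, add three
isolated vertices to a path on $m$ vertices, and let $a_k=\binom{m-k+1}k$ count
the independent $k$-sets of the path. A largest star is centered at an isolated
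vertex and has size $a_{r-1}+2a_{r-2}+a_{r-3}$. The sets that contain at least
two of the three isolated vertices form an intersecting family of size
$3a_{r-2}+a_{r-3}$. This family is larger exactly when $a_{r-2}>a_{r-1}$. If
$r/m\to t<1/2$, then $a_{r-1}/a_{r-2}\to(1-2t)^2/(t(1-t))$, and the limit is
below $1$ for $t>(5-\sqrt5)/10$. Is the upper bound the true value of $c_*$?

\paragraph{Other sparse graphs.}
Planar graphs can also be cut into bounded pieces by deleting a small
proportion of their vertices, and Lemma~\ref{lem:stability} makes no reference
to a graph. The construction of the sweep, however, depends on leaves. Does
every graph $G$ admit a kernel that preserves the uniform measure on its
independent sets, has output $J$ disjoint from its input $B$, and satisfies
$\E|J|\ge\mu(G)-|B|$? Such a kernel would be a first step toward the conjecture
for large planar graphs.

\begin{thebibliography}{99}
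\bibitem{AG} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and
hypercontraction of the Markov operator. \emph{Ann. Probab.} 4 (1976).
\bibitem{Baber} R.~Baber. \emph{Some results in extremal combinatorics}. PhD
thesis, University College London, 2011.
\bibitem{Berge} C.~Berge. A theorem related to the Chv\'atal conjecture. In
\emph{Proc. Fifth British Combinatorial Conference}, 1976.
\bibitem{Borg1} P.~Borg. Extremal $t$-intersecting sub-families of hereditary
families. \emph{J. London Math. Soc.} 79 (2009).
\bibitem{Borg2} P.~Borg. Stars on trees. \emph{Discrete Math.} 340 (2017).
\bibitem{BH} P.~Borg and F.~Holroyd. The Erd\H{o}s--Ko--Rado properties of
various graphs containing singletons. \emph{Discrete Math.} 309 (2009).
\bibitem{CLL} F.~Chang, H.~Liu, and M.~Liu. A proof of Chv\'atal's conjecture
via a sharp correlation inequality. Preprint, 2026.
\bibitem{DF} I.~Dinur and E.~Friedgut. Intersecting families are essentially
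contained in juntas. \emph{Combin. Probab. Comput.} 18 (2009).
\bibitem{EFF} D.~Ellis, Y.~Filmus, and E.~Friedgut. Chv\'atal's conjecture: a
proof from The Book. Preprint, 2026.
\bibitem{EKL} D.~Ellis, N.~Keller, and N.~Lifshitz. Stability versions of
Erd\H{o}s--Ko--Rado type theorems via isoperimetry. \emph{J. Eur. Math. Soc.}
21 (2019).
\bibitem{EKR} P.~Erd\H{o}s, C.~Ko, and R.~Rado. Intersection theorems for
systems of finite sets. \emph{Quart. J. Math. Oxford} 12 (1961).
\bibitem{FLNYZ} E.~X. Fang, J.~Lu, E.~Nevo, Y.~Yao, and H.~Zheng. Unimodality
of independence polynomials for sufficiently large forests. arXiv:2609.20961,
2026.
\bibitem{FJT} C.~Feghali, M.~Johnson, and D.~Thomas. Erd\H{o}s--Ko--Rado
theorems for a family of trees. \emph{Discrete Appl. Math.} 236 (2018).
\bibitem{FH} P.~Frankl and G.~Hurlbert. On the Holroyd--Talbot conjecture for
sparse graphs. \emph{Discrete Math.} 347 (2024).
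\bibitem{FKN} E.~Friedgut, G.~Kalai, and A.~Naor. Boolean functions whose
Fourier transform is concentrated on the first two levels. \emph{Adv. Appl.
Math.} 29 (2002).
\bibitem{Grimmett} G.~Grimmett. \emph{Percolation}, 2nd edition. Springer, 1999.
\bibitem{HST} F.~Holroyd, C.~Spencer, and J.~Talbot. Compression and
Erd\H{o}s--Ko--Rado graphs. \emph{Discrete Math.} 293 (2005).
\bibitem{HT} F.~Holroyd and J.~Talbot. Graphs with the Erd\H{o}s--Ko--Rado
property. \emph{Discrete Math.} 293 (2005).
\bibitem{HK} G.~Hurlbert and V.~Kamat. Erd\H{o}s--Ko--Rado theorems for chordal
graphs and trees. \emph{J. Combin. Theory Ser. A} 118 (2011).
\bibitem{K} A.~Kupavskii. Intersection theorems for uniform subfamilies of
hereditary families. Preprint, 2023.
\bibitem{W} R.~Woodroofe. Erd\H{o}s--Ko--Rado theorems for simplicial
complexes. \emph{J. Combin. Theory Ser. A} 118 (2011).
\end{thebibliography}

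\end{document}
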